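\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Improbability of near collisions and of sudden singularities for any number of bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Collisions in the $n$-body problem have measure zero. Whether all singularities have measure zero is open. We prove a quantitative result valid for any number of bodies and any masses: along almost every solution, the potential is bounded by a fixed power of the time and the action. Consequently, singularities at which the action does not blow up at a power rate have measure zero, whether or not they are collisions.

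We also estimate the probability that a cluster contracts to size $\varepsilon$. The exponent predicted by dimensional analysis is correct for a single pair and is too small in every other case. For self-similar contractions, and for all contractions near a collision at a minimal central configuration, we find the exact exponent. It is given by the Hessian of the potential at central configurations, which may be degenerate or non-isolated. The proof uses the absence of infinite spin, extended to orbits which only come close to a collision.
\end{abstract}

\section{Introduction}

Consider $n$ positive masses at positions $q=(q_1,\dots,q_n)\in X=(\mathbb{R}^d)^n$, where $d\geq2$. We give $X$ the inner product $\langle q,q'\rangle=\sum m_i\,q_i\cdot q_i'$, and take norms and gradients with respect to it. Newton's equations are then
\begin{equation}\label{eq:newton}
\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{q_{ij}},\qquad q_{ij}=|q_i-q_j|.
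\end{equation}
We write $x=(q(0),\dot q(0))$ for the initial condition, $h=\frac12\|\dot q\|^2-U$ for the energy, and $\vol$ for the outer Lebesgue measure on $X\times X$. By the \emph{action} we mean
\begin{equation}\label{eq:action}
\cA(t)=\int_0^tU(q(t'))\,dt'=\tfrac12\big(\dot I(t)-\dot I(0)\big)-2ht,\qquad I=\|q\|^2 .
\end{equation}
The second equality is the Lagrange--Jacobi identity.

A solution has a \emph{singularity} if it ceases to exist at a finite time $T$. By Painlev\'e's theorem, $U\to\infty$ in that case \cite{Wintner}. The singularity is a \emph{collision} if $q(t)$ has a limit. This happens exactly when $\cA$ stays bounded: one implication is the Schwarz inequality, and the other follows from the estimate $U=O((T-t)^{-2/3})$ at collisions \cite{Sp,GSZ}.

A single collision orbit is by now well understood. Each colliding cluster, after normalization, tends to one central configuration. For isolated central configurations in the plane this is due to Moeckel and Montgomery \cite{MM} (total collisions) and to Gierzkiewicz, Schaefer and Zgliczy\'nski \cite{GSZ} (partial collisions). Wang and Yu \cite{WY} proved it in general. Here we ask how many orbits come close to a singularity. Our first result is the following.

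\begin{theorem}\label{thm:main}
There is $\beta=\beta(n,d)>1$ such that, for all masses and almost every initial condition $x$, there is a constant $C_x$ with
\begin{equation}\label{eq:main}
U(q(t))\leq C_x\big(1+t+\cA(t)\big)^{\beta}
\end{equation}
for all $t\geq0$ at which the solution exists.
\end{theorem}

Call a singularity \emph{sudden} if $\liminf_{t\to T}(T-t)^{1/\beta}\cA(t)<\infty$. Every collision is sudden. A noncollision singularity is sudden if, infinitely often, the time that remains is extremely short compared with the inverse of the action already spent. This is the regime suggested by the constructions of Mather and McGehee \cite{MMG} and Xia \cite{Xia}, when the successive passages near triple collision are very close.

\begin{corollary}\label{cor:sudden}
For every $n$, the initial conditions leading to sudden singularities have measure zero. Moreover, apart from a set of measure zero, on every global solution with $I(t)$ of at most polynomial growth, the velocities and the inverse distances also have at most polynomial growth.
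\end{corollary}

Theorem~\ref{thm:main} rests on estimates for near collisions. Let $\cP$ be a partition of the bodies into $p<n$ \emph{clusters}. Let $E\subset X$ be the subspace on which every cluster has its center of mass at the origin, and let $D=\dim E=d(n-p)$. We write
\[
q=c+y,\qquad c\in E^\perp,\quad y\in E,\qquad r=\|y\|,\qquad U(q)=U_\cP(y)+U_{\rm ext}(q),
\]
where $U_\cP$ contains the pairs lying in one cluster. Let $\rho(q)$ be the least distance between bodies of different clusters, with $\rho=\infty$ if $p=1$.

\begin{definition}
For $M\geq2$, the set $\cN=\cN_\cP(\varepsilon,M)$ of \emph{near collisions} consists of all $x$ with $\|x\|\leq M$ and $U(q(0))\leq M$ whose solution exists up to a time $t_*\in[0,M]$ at which
\[
r(t_*)\leq\varepsilon,\qquad \rho(t_*)\geq1/M,\qquad \cA(t_*)\leq M .
\]
\end{definition}

An orbit which ends in a collision with clusters $\cP$ belongs to $\cN_\cP(\varepsilon,M)$ for all $\varepsilon$, once $M$ is large.

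Let $S$ be the unit sphere of $E$ with the collisions removed. Let $\cC$ be the set of critical points of $U_\cP|_S$, which we call \emph{central configurations} (CCs). It is compact (Lemma~\ref{lem:cc}). For $a\in\cC$ let $\mu_1,\dots,\mu_{D-1}$ be the eigenvalues of the Hessian of $\log U_\cP|_S$ at $a$, and put
\begin{equation}\label{eq:kappa}
\kappa(a)=\sum_{j=1}^{D-1}\frac{1+\sqrt{1+8\max(\mu_j,0)}}{4},\qquad
\kappa_*=\min_{a\in\cC}\kappa(a),\qquad \kappa_0=\frac{D-1}{2}.
\end{equation}
The number $\kappa_0$ is what dimensional analysis gives for the flux through $\{r=\varepsilon\}$.

For a family of sets $\mathcal F(\varepsilon)$, let $e^-(\mathcal F)$ and $e^+(\mathcal F)$ be the lower and upper limits of $\log\vol\mathcal F(\varepsilon)/\log\varepsilon$ as $\varepsilon\to0$. During a near collision $r$ decreases monotonically to $\varepsilon$ (Lemma~\ref{lem:descent}). Let $\cN_\delta\subset\cN$ be the set of \emph{$\delta$-self-similar} near collisions, on which $r\dot r^2$ varies by at most $\delta$ while $r$ goes from $\varepsilon^\delta$ down to $\varepsilon$. Recall that $r\dot r^2$ converges on a collision orbit.

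\begin{theorem}\label{thm:prob}
For all masses and every $\cP$ the following hold.
\begin{enumerate}[(i)]
\item $\vol\cN_\cP(\varepsilon,M)\leq CM^{\alpha}\varepsilon^{\kappa_0}$, where $\alpha$ depends only on $n,d$, and $C$ only on $n,d$ and the masses.
\item For all large $M$, both $e^-(\cN_\delta)$ and $e^+(\cN_\delta)$ tend to $\kappa_*$ as $\delta\to0$.
\item If $p=n-1$, that is, if the only nontrivial cluster is one pair, then $e^\pm(\cN)=\kappa_0$ for all large $M$. Otherwise there is $\eta_0>0$ such that for all large $M$
\[
\kappa_0+\eta_0\leq e^-(\cN)\leq e^+(\cN)\leq\kappa_* .
\]
\end{enumerate}
\end{theorem}

Near a collision at a minimal CC, self-similarity need not be assumed.

\begin{theorem}\label{thm:local}
Let $x_0$ lead to a collision with clusters $\cP$ at time $T$, with $y/r\to a$, and let $M$ be large. Let $\cN^{x_0,\delta}$ be the set of $x\in\cN$ with $\|x-x_0\|\leq\delta$ for which one can take $|t_*-T|\leq\delta$. Then $e^+(\cN^{x_0,\delta})\leq\kappa(a)$. If $a$ is a global minimum of $U_\cP|_S$, then $e^\pm(\cN^{x_0,\delta})\to\kappa(a)$ as $\delta\to0$.
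\end{theorem}

For example, take a cluster of three equal masses in $\mathbb{R}^3$, among any number of other bodies. Then $\kappa_0=5/2$, whereas the exponent at an equilateral collision is $\kappa_*=2+\sqrt{13}/2\approx3.80$.

The improbability of collisions is Saari's theorem \cite{Sa71,Sa73}. Fleischer and Knauf \cite{FK} extended it to a wide class of potentials by estimating fluxes, and Duignan and Quaschner \cite{DQ} treat it by blow-up. The improbability of all singularities is the first of Simon's problems \cite{Simon}. Saari \cite{Sa77} proved it for four bodies, and Quaschner \cite{Q} treats singularities made of collisions and of subsystems with at most four particles. Corollary~\ref{cor:sudden} puts no restriction on the number of bodies involved, and restricts the rate instead.

The exponents in \eqref{eq:kappa} go back to Siegel \cite{Siegel}. The idea that they govern cross-sections is familiar in physics, from Wannier's threshold law \cite{Wannier} and from the work of Heggie and Sweatman \cite{HS} on three bodies. We know of no earlier proof of such a law for general clusters.

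Two questions remain open here. We do not solve Simon's problem, which would follow from \eqref{eq:main} with $\beta=1$. Nor do we prove that $e^\pm(\cN)=\kappa_*$ in general. An orbit may pass near several CCs in turn, and the measure of such orbits depends on how the stable and unstable manifolds of these CCs intersect.

Let us outline the proofs. The main difficulty is that the phase volume near a multiple collision can be infinite at fixed energy, because a tight pair can pay for fast motion of the other bodies. A bound on the action and a monotone function of Sundman's type exclude this. The estimate is stated in Section~\ref{sec:eq} and proved in Appendix~\ref{app:bounds}. In Section~\ref{sec:eq} we also show that the shape stays near a single CC as long as the monotone function is almost constant. As in \cite{GSZ}, the other bodies act as an exponentially small perturbation. In Section~\ref{sec:vol} we compute the volume of the orbits which stay near one CC. Section~\ref{sec:proofs} contains the proofs of the theorems, and Appendix~\ref{app:cc} the facts about CCs which they use.

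\section{Equations for contracting clusters and McGehee regularization}\label{sec:eq}

We write $A\lesssim A'$ if $A\leq CM^{\alpha}A'$, with constants $C,\alpha$ of the kind allowed in Theorem~\ref{thm:prob}(i). Put $u_{\min}=\min_SU_\cP>0$, so that $U_\cP(y)\geq u_{\min}/r$.

\subsection{Equations of motion}

Let $f\in E$ and $g\in E^\perp$ be the components of $\nabla U_{\rm ext}$. Then
\[
\ddot y=\nabla U_\cP(y)+f,\qquad \ddot c=g,\qquad \|f\|+\|g\|\leq C\rho^{-2}.
\]
The internal energy is
\begin{equation}\label{eq:H}
H=\tfrac12\|\dot y\|^2-U_\cP(y)=h-\tfrac12\|\dot c\|^2+U_{\rm ext},\qquad \dot H=\langle\dot y,f\rangle .
\end{equation}
Since $U_\cP$ is homogeneous of degree $-1$, we have
\begin{align}
\frac{d^2}{dt^2}r^2&=2U_\cP(y)+4H+2\langle y,f\rangle,\label{eq:LJ}\\
\frac{d}{dt}\frac{r\dot r^2}{2}&=\dot r\Big(\frac{\|\dot y\|^2-\dot r^2}{2}+H+\langle y,f\rangle\Big).\label{eq:sundman}
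\end{align}

\begin{lemma}\label{lem:descent}
There are $B\lesssim1$ and $r_0\gtrsim1$ with the following property. Let $\varepsilon<r_0$ and $x\in\cN_\cP(\varepsilon,M)$, with time $t_*$. Then there is $t_0\geq0$ such that $t_*-t_0\gtrsim1$, $r(t_0)=2r_0$, and on $[t_0,t_*]$
\begin{equation}\label{eq:bounds}
\rho\geq\frac1{2M},\qquad \|c\|+\|\dot c\|+|H|+|\langle y,f\rangle|\leq B,\qquad \frac{d^2}{dt^2}r^2\geq U_\cP(y).
\end{equation}
In particular $\dot r<0$ from $t_0$ until $r$ first reaches $\varepsilon$. On the part of this arc where $r\leq r_0$, the function $\Lambda=\frac12r\dot r^2+Br$ satisfies
\begin{equation}\label{eq:Lambda}
0<\Lambda\lesssim1,\qquad \frac{d\Lambda}{dr}\geq\frac{\|\dot y\|^2-\dot r^2}{2}\geq0 .
\end{equation}
\end{lemma}

We call this part of the orbit, from $r=r_0$ to $r=\varepsilon$, the \emph{descent}.

\subsection{McGehee-like regularization}

On the descent we use a variant of McGehee's coordinates \cite{McGehee}, with $\tau=-\log r$ as time and a prime for $d/d\tau$. Put
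\[
s=y/r\in S,\qquad b=s'\in T_sS,\qquad v=\sqrt r\,\dot r,\qquad \zeta=(H,c,\dot c),\qquad V=\log U_\cP|_S .
\]
Then $t'=r^{3/2}/|v|$ and $\dot y=\dot r\,(s-b)$. By \eqref{eq:H} and \eqref{eq:Lambda},
\begin{equation}\label{eq:energy}
v^2(1+\|b\|^2)=2\big(U_\cP(s)+rH\big),\qquad \Lambda'\leq-\tfrac12v^2\|b\|^2 .
\end{equation}
The first relation determines $v<0$ from the other variables.

Let $D_\tau b=b'+\|b\|^2s$ be the covariant derivative. The part of the equation for $y$ which is tangent to $S$, together with \eqref{eq:LJ}, gives
\begin{align*}
v^2(D_\tau b-b)-r^2\ddot r\,b&=U_\cP(s)\nabla V(s)+r^2\big(f-\langle f,s\rangle s\big),\\
r^2\ddot r&=\tfrac12v^2(\|b\|^2-1)+r\big(H+\langle y,f\rangle\big).
\end{align*}
Therefore
\begin{equation}\label{eq:system}
s'=b,\qquad D_\tau b=\tfrac12(1+\|b\|^2)\big(b+\nabla V(s)\big)+r\,p_1,\qquad \zeta'=r\,p_2,\qquad r=e^{-\tau}.
\end{equation}
Here $p_1,p_2$ are smooth functions of $(\sqrt r,s,b,\zeta)$ near $r=0$, wherever $\rho(c)>0$.

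For $r=0$ every point $(a,0,\zeta)$ with $a\in\cC$ is fixed. The linearization there vanishes on the $\zeta$ directions. In the direction of the eigenvalue $\mu_j$ it is $\xi''=\frac12\xi'+\frac12\mu_j\xi$, with exponents $\frac14(1\pm\sqrt{1+8\mu_j})$. If $\mu_j\geq0$, exactly one of them is positive. If $\mu_j<0$, both have positive real part and their sum is $\frac12$. Hence \emph{$\kappa(a)$ is the sum of the eigenvalues with positive real part.}

We also need the Liouville measure in these variables. We have
\[
dy=r^{D-1}dr\,ds,\qquad d\dot y=\|\dot y\|^{D-2}(1+\|b\|^2)^{-D/2}\,dH\,db .
\]
So the flux through a section $\{r=\text{const},\ \dot r<0\}$ is
\begin{equation}\label{eq:flux}
\Phi_r=r^{\kappa_0}\,\frac{|v|^{D-1}}{1+\|b\|^2}\,ds\,db\,d\zeta .
\end{equation}
By Liouville's theorem, the initial conditions whose orbits meet a subset $Z$ of the section at a time in $[0,M]$ have volume at most $M\,\Phi_r(Z)$.

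\subsection{No spin near a collision}

\begin{lemma}\label{lem:nospin}
Fix $M$. For every $\eta>0$ there is $\delta(\eta)>0$ with the following property. Let $J$ be a $\tau$-interval of length at least $1$ in a descent. Suppose that on $J$ both $r$ and the oscillation of $\Lambda$ are at most $\delta(\eta)$. Then there is one $a\in\cC$ such that on all of $J$
\[
\|s-a\|+\|b\|+|\Lambda-U_\cP(a)|\leq\eta .
\]
\end{lemma}

\begin{proof}
Let $\delta$ bound $r$ and the oscillation of $\Lambda$. Below, $o(1)$ tends to zero with $\delta$, uniformly in the orbit and in $J$.

\emph{Step 1: the orbit is close to $\cC$.} Take a subinterval of $J$ of length $1$. By \eqref{eq:energy}, the integral of $v^2\|b\|^2$ over it is at most $2\delta$. So at one of its points $v^2\|b\|^2\leq2\delta$, and there $U_\cP(s)=\Lambda+o(1)$. It follows that $v^2=2\Lambda+o(1)\geq u_{\min}$ on the whole subinterval, and hence $\int\|b\|\,d\tau=o(1)$.

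Thus $s$ stays $o(1)$-close to a point of a fixed compact sublevel set of $U_\cP|_S$. Consequently $U_\cP(s)=\Lambda+o(1)$ on the whole subinterval, and \eqref{eq:energy} gives $b=o(1)$. Now \eqref{eq:system} reads $b'=\frac12\nabla V(s)+o(1)$, where $\nabla V(s)$ is constant up to $o(1)$. Integration gives $\nabla V(s)=o(1)$, and so $\operatorname{dist}(s,\cC)=o(1)$.

\emph{Step 2: the orbit does not drift along $\cC$.} We use the Lyapunov function of Haraux and Jendoubi \cite{HJ}, as Wang and Yu \cite{WY} did for collision orbits. In our case it may change sign.

The function $V$ has finitely many critical values. So on $J$ the shape stays close to one compact set $\cC\cap\{V=V_0\}$. Near this set the \L ojasiewicz inequality \cite{Loj} gives
\[
|V-V_0|^{1-\theta}\leq C\|\nabla V\|\qquad\text{for some }\theta\in(0,\tfrac12].
\]
By \eqref{eq:system},
\begin{align*}
\big(V-\log(1+\|b\|^2)\big)'&=-\|b\|^2+O(r\|b\|)\leq-\tfrac12\|b\|^2+Cr^2,\\
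\langle\nabla V,b\rangle'&\geq\tfrac14\|\nabla V\|^2-C\|b\|^2-Cr^2 .
\end{align*}
Put $N=\|b\|+\|\nabla V\|+r>0$ and
\[
\cE=V-V_0-\log(1+\|b\|^2)-\lambda\langle\nabla V,b\rangle+Kr^2 .
\]
Fix $\lambda>0$ small and then $K$ large. Since $(r^2)'=-2r^2$, we obtain
\[
\cE'\leq-N^2/C,\qquad |\cE|^{1-\theta}\leq CN .
\]
So $\cE$ vanishes at most once. The function $\operatorname{sgn}(\cE)|\cE|^\theta$ is continuous, and away from that zero its derivative is at most $-N/C$. Therefore
\[
\int_J\|b\|\,d\tau\leq C\sup_J|\cE|^\theta=o(1).
\]
Together with Step 1 this proves the lemma.
\end{proof}

On a collision orbit the descent is infinite and $\Lambda$ converges. Lemma~\ref{lem:nospin} and \eqref{eq:system} then show that $(s,b,\zeta)$ tends to a fixed point $(a,0,\zeta_\infty)$ and that $\Lambda\to U_\cP(a)$, in agreement with \cite{WY}.

\section{Volume of perturbed orbits near a non-hyperbolic fixed point}\label{sec:vol}

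\subsection{General estimate}

The next theorem is a version of the volume lemma of Bowen and Ruelle \cite{BR} which allows center directions and dependence on time.

\begin{theorem}\label{thm:volume}
Let $A$ be a real $m\times m$ matrix, and let $\chi>0$ be the sum of its eigenvalues with positive real part. For every $\eta>0$ there is $\omega>0$ with the following property. Consider
\[
z'=Az+R(\tau,z),\qquad \tau\geq0,\quad z\in O,
\]
where $O$ is open, bounded and convex, $R$ is $C^1$, and $\|D_zR\|\leq\omega$.
\begin{enumerate}[(i)]
\item The points whose solutions stay in $O$ on $[0,L]$ have measure at most $Ce^{-(\chi-\eta)L}$, where $C$ does not depend on $R$ or $L$.
\item Suppose that a solution $z_0$ stays in a compact subset of $O$ for all $\tau\geq0$, and let $\ell>0$. Then the points whose solutions stay within $\ell$ of $z_0$ on $[0,L]$ have measure at least $C^{-1}e^{-(\chi+\eta)L}$, where $C$ does not depend on $L$.
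\end{enumerate}
\end{theorem}

\begin{proof}
Write $z=(\xi,\psi)$ according to the unstable and center-stable subspaces of $A$. There is $\lambda>0$ such that, for every $\gamma>0$, a suitable inner product makes these subspaces orthogonal and gives
\[
\langle A\xi,\xi\rangle\geq\lambda|\xi|^2,\qquad \langle A\psi,\psi\rangle\leq\gamma|\psi|^2 .
\]
Take $\gamma<\lambda/5$ with $5m\gamma<\eta$. Then take $\omega$ so small that $D_zR$ has norm at most $\gamma$ for this inner product.

Let $(\bar\xi,\bar\psi)$ be the difference of two solutions in $O$, or a solution of the variational equation. By the convexity of $O$,
\[
|\bar\xi|'\geq\lambda|\bar\xi|-\gamma(|\bar\xi|+|\bar\psi|),\qquad
|\bar\psi|'\leq\gamma|\bar\psi|+\gamma(|\bar\xi|+|\bar\psi|).
\]
So the cone $|\bar\psi|\leq|\bar\xi|$ is forward invariant. Inside it $|\bar\xi|$ increases, and outside it $|\bar\psi|'\leq3\gamma|\bar\psi|$. In particular, on $[0,L]$,
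\begin{equation}\label{eq:apriori}
\max(|\bar\xi|,|\bar\psi|)\leq\max\big(|\bar\xi(L)|,\ e^{3\gamma L}|\bar\psi(0)|\big).
\end{equation}

Consider the map $G(z(0))=(\xi(L),\psi(0))$, defined on the open set of points whose solutions stay in $O$ on $[0,L]$. It is injective by \eqref{eq:apriori}. Tangent vectors with $\bar\psi(0)=0$ stay in the cone. Hence $Y=\partial\xi(\tau)/\partial\xi(0)$ solves $Y'=(A+Q(\tau))Y$ with $\|Q\|\leq2\gamma$, and
\[
|\log\det DG-\chi L|\leq2m\gamma L .
\]
The image of $G$ lies in a bounded set which depends only on $O$ and $A$. This proves (i).

For (ii), take differences with respect to $z_0$. Let $\ell_1>0$ be so small that the closed boxes $|\bar\xi|,|\bar\psi|\leq\ell_1$ lie in $O$ and within $\ell$ of $z_0$. Let $W$ be the set of initial points whose solutions stay in the open boxes on $[0,L]$ and which satisfy $|\bar\psi(0)|<\ell_1e^{-3\gamma L}$. Then $G$ maps $W$ into the product of balls
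\[
\Pi=\{|\bar\xi(L)|<\ell_1\}\times\{|\bar\psi(0)|<\ell_1e^{-3\gamma L}\}.
\]
The image is open, and it is not empty because $z_0(0)\in W$. It is also closed in $\Pi$. Indeed, if $G(z_k)$ converges in $\Pi$, then by \eqref{eq:apriori} the solutions from $z_k$ stay in strictly smaller boxes, so every limit point of $z_k$ is in $W$. Hence $G(W)=\Pi$, and $W$ has measure at least $C^{-1}e^{-(\chi+5m\gamma)L}$.
\end{proof}

\subsection{Orbits staying near one central configuration}

\begin{proposition}\label{prop:upper}
Fix $M$ and $\eta>0$. There are $\delta_0>0$ and $C$ such that the following holds for all $\tau_2\geq\tau_1\geq-\log\delta_0$ and all $\bar\kappa$. Consider the $x\in\cN$ whose descent contains $[\tau_1,\tau_2]$ and satisfies $\|s-a\|+\|b\|\leq\delta_0$ there, for some $a\in\cC$ with $\kappa(a)\geq\bar\kappa$. These $x$ have volume at most
\[
C\exp\big(-\kappa_0\tau_1-(\bar\kappa-\eta)(\tau_2-\tau_1)\big).
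\]
\end{proposition}

\begin{proof}
By \eqref{eq:bounds}, for small $r$ the variable $\zeta$ lies in a compact set $\mathcal Z$ on which $\rho(c)>0$. Every point $(a',0,\zeta)$ of $\cC\times\{0\}\times\mathcal Z$ has a neighborhood $O$, convex in a chart, with two properties. First, for small $r$, Theorem~\ref{thm:volume} applies to \eqref{eq:system} on $O$, with $\chi=\kappa(a')$ and with $\eta/2$ in place of $\eta$. Second, the continuous function $\kappa$ differs from $\kappa(a')$ by less than $\eta/2$ on the CCs in $O$.

Choose a finite subcover. Since $\zeta'=O(e^{-\tau})$, for small $\delta_0$ each of our arcs lies in one of these neighborhoods, together with the point $(a,0,\zeta(\tau_1))$. Now apply Theorem~\ref{thm:volume}(i), and use \eqref{eq:flux} on the section $r=e^{-\tau_1}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Every $a\in\cC$ is the limit of $y/r$ on some collision orbit. If $x_0$ is the initial condition of any such orbit and $M$ is large, then for every $\delta>0$
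\[
e^+(\cN^{x_0,\delta}\cap\cN_\delta)\leq\kappa(a).
\]
\end{proposition}

\begin{proof}
Add the equation $(\sqrt r)'=-\frac12\sqrt r$ to \eqref{eq:system}. The stable subspace of a fixed point over $a$ is not contained in $\{\sqrt r=0\}$. So its stable manifold contains an orbit with $\sqrt r>0$. Since $t'=O(r^{3/2})$, this orbit collides in finite time.

Let $z_0(\tau)=(s,b,\zeta)(\tau)$ correspond to $x_0$, and let $\eta>0$. The orbit $z_0$ tends to a fixed point. So Theorem~\ref{thm:volume}(ii) applies from some large time $\tau_1$ on, with $\chi=\kappa(a)$ and $L=-\log\varepsilon-\tau_1$. It gives a subset of the section $r=e^{-\tau_1}$ with measure at least $\varepsilon^{\kappa(a)+\eta}/C$, whose orbits stay within $\ell$ of $z_0$ until $r=\varepsilon$.

On these orbits the remaining time and action are $O(e^{-\tau_1/2})$, and $v^2$ is close to $2U_\cP(a)$. Flow the subset backwards for all times close to the time at which the orbit of $x_0$ reaches the section. This gives a set of initial conditions whose volume is comparable to the measure of the subset. If $\tau_1$ is large and then $\ell$ is small, this set lies in $\cN^{x_0,\delta}\cap\cN_\delta$ for all small $\varepsilon$.
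\end{proof}

\section{Improbability}\label{sec:proofs}

\subsection{The polynomial bound and sudden singularities}

\begin{proof}[Proof of Theorem~\ref{thm:prob}(i)]
We always have $\vol\cN\lesssim1$, so we may assume that $2\varepsilon<r_0$. Consider the part of the descent on which $\varepsilon\leq r\leq2\varepsilon$. By \eqref{eq:Lambda}, $|\dot r|\lesssim\varepsilon^{-1/2}$ there, so it lasts for a time $\gtrsim\varepsilon^{3/2}$. By the last inequality in \eqref{eq:bounds}, the integral of $U_\cP$ over it is $\lesssim\varepsilon^{1/2}$. Hence $U_\cP\lesssim1/\varepsilon$ for at least half of this time.

So, with some $B'\lesssim1$, every orbit from $\cN$ spends a time $\gtrsim\varepsilon^{3/2}$ in the set
\[
\Omega=\big\{\|c\|+\|\dot c\|+|H|\leq B,\quad \|y\|\leq2\varepsilon,\quad U_\cP(y)\leq B'/\varepsilon\big\}.
\]
For fixed $y$, the condition $|H|\leq B$ confines $\dot y$ to a spherical shell. Because $D\geq2$, the volume of this shell is $\lesssim\varepsilon^{1-D/2}$. Thus $\vol\Omega\lesssim\varepsilon^{1+D/2}$.

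The flow of \eqref{eq:newton} is injective and preserves volume on its domain. By Fubini's theorem, $\varepsilon^{3/2}\vol\cN\lesssim M\vol\Omega$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an integer $K\geq2\alpha+2$ and put $C_0=(\sum m_i)^{1/2}$. Since $\kappa_0\geq\frac12$,
\[
\vol\cN_\cP(C_0M^{-K},M)\leq C/M
\]
for every $\cP$. Let $M$ run through the powers of two. By the Borel--Cantelli lemma, almost every $x$ belongs to none of these sets with $M\geq M_x$. We may assume that $M_x\geq\max(2,\|x\|,U(q(0)))$.

Fix such an $x$ and a time $t$. Let $M_0$ be the least power of two which is at least $\max(M_x,t,\cA(t))$, and put $M_{k+1}=M_k^K$. We claim that all mutual distances at time $t$ are at least $1/M_{n^2}$.

Suppose not. There are fewer than $n^2$ distances, so for some $k<n^2$ none of them lies in $[1/M_{k+1},1/M_k)$. Since $2/M_{k+1}\leq1/M_k$, the condition $q_{ij}<1/M_{k+1}$ is an equivalence relation. Its classes form a partition $\cP$ with $p<n$, for which
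\[
r(t)\leq C_0M_k^{-K},\qquad \rho(t)\geq1/M_k .
\]
So $x\in\cN_\cP(C_0M_k^{-K},M_k)$, a contradiction. The claim gives \eqref{eq:main} with $\beta=K^{n^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sudden}]
Consider a solution satisfying \eqref{eq:main}, and put $F=1+t+\cA$. Then $\dot F\leq CF^\beta$. If there is a singularity at $T$, then $U\to\infty$, and so $F\to\infty$. Integration from $t$ to $T$ gives
\[
F(t)\geq C^{-1}(T-t)^{-1/(\beta-1)} .
\]
Hence the singularity is not sudden.

If the solution is global, then \eqref{eq:action} and the monotonicity of $\cA$ give
\[
2\cA(t)\leq2\int_t^{t+1}\cA(t')\,dt'\leq I(t+1)+C(1+t).
\]
So polynomial growth of $I$ implies polynomial growth of $\cA$, of $U$, and of $\|\dot q\|^2=2(h+U)$.
\end{proof}

\subsection{The exponents}

From now on $M$ is fixed and constants may depend on it. Put $\Sigma=-\log\varepsilon$, and let $u_{\min}=u_1<\dots<u_P$ be the critical values of $U_\cP|_S$.

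\begin{lemma}\label{lem:plateau}
For every $\delta_0>0$ there are $\delta_1,\delta_2\in(0,\delta_0)$ and $C$ such that on every descent the \emph{plateaus}
\[
J_j=\{\tau:\ r\leq\delta_2,\ |\Lambda-u_j|\leq\delta_1\},\qquad j=1,\dots,P,
\]
are disjoint intervals, possibly empty, and their complement has length at most $C$. On each plateau of length at least $1$ we have $\|s-a\|+\|b\|\leq\delta_0$ for one $a\in\cC$.
\end{lemma}

\begin{proof}
The plateaus are intervals because $\Lambda$ is monotone. Choose $\delta_1<\delta_0$ so that $2\delta_1$ is smaller than $\delta(\delta_0)$ and than the gaps between the $u_j$. Choose $\delta_2<\min(\delta_0,\delta(\delta_0),\delta(\delta_1))$. Lemma~\ref{lem:nospin} gives the last assertion.

By the same lemma, a unit interval on which $r\leq\delta_2$ and $\Lambda$ drops by at most $\delta_2$ lies in a plateau. Since $\Lambda$ is bounded, the number of disjoint unit intervals on which it drops by more is bounded.
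\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}(ii)]
Proposition~\ref{prop:lower}, for a CC with $\kappa(a)=\kappa_*$, gives $e^+(\cN_\delta)\leq\kappa_*$.

Given $\eta>0$, take $\delta_0$ from Proposition~\ref{prop:upper}, and let $\delta<\min(1,\delta(\delta_0))$. For $x\in\cN_\delta$ and small $\varepsilon$, Lemma~\ref{lem:nospin} applies on $[\delta\Sigma,\Sigma]$. Proposition~\ref{prop:upper} with $\bar\kappa=\kappa_*$ then gives $e^-(\cN_\delta)\geq(1-\delta)(\kappa_*-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}(iii)]
By (i) and Proposition~\ref{prop:lower}, $\kappa_0\leq e^-(\cN)\leq e^+(\cN)\leq\kappa_*$. For a single pair $U_\cP|_S$ is constant, so $\kappa_*=\kappa_0$.

Otherwise $\gamma=\frac12(\kappa_*-\kappa_0)$ is positive, by Lemma~\ref{lem:cc}. Put
\[
\eta_0=\tfrac12\kappa_0\,(1+\kappa_0/\gamma)^{-P}.
\]
Take $\delta_0$ from Proposition~\ref{prop:upper} with $\eta=\gamma$, and form the plateaus of Lemma~\ref{lem:plateau}. Let $L_j$ be the length of $J_j$, and put $S_j=L_1+\dots+L_j$, $S_0=0$. The plateaus are traversed in the order of decreasing $j$. So a nonempty $J_j$ ends at a time $\tau_2\geq\Sigma-S_{j-1}-C$, and $S_P\geq\Sigma-C$.

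For large $\Sigma$ there is $j$ with
\[
\gamma L_j\geq\kappa_0S_{j-1}+\eta_0\Sigma .
\]
Indeed, otherwise $S_j\leq(1+\kappa_0/\gamma)S_{j-1}+\eta_0\Sigma/\gamma$ for all $j$, which gives $S_P\leq\Sigma/2$.

This plateau contains an interval $[\tau_1,\tau_2]$ with integer ends such that
\[
\kappa_0\tau_1+(\kappa_*-\gamma)(\tau_2-\tau_1)=\kappa_0\tau_2+\gamma(\tau_2-\tau_1)\geq(\kappa_0+\eta_0)\Sigma-C .
\]
There are at most $\Sigma^2$ such intervals. By Proposition~\ref{prop:upper}, $\vol\cN\leq C\Sigma^2\varepsilon^{\kappa_0+\eta_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The first assertion is contained in Proposition~\ref{prop:lower}. Suppose that $U_\cP(a)=u_1$, and let $\eta>0$. Take $\delta_0$ as in Proposition~\ref{prop:upper}, so small that $\kappa\geq\kappa(a)-\eta$ on the CCs within $2\delta_0$ of $a$. Take $\delta_1,\delta_2$ from Lemma~\ref{lem:plateau}.

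Choose $T'<T$ so close to $T$ that at time $T'$ the orbit of $x_0$ satisfies
\[
r<\min(r_0,\delta_2),\qquad \dot r<0,\qquad |\Lambda-u_1|<\delta_1,\qquad \|s-a\|<\delta_0 .
\]
We also require $T-T'$ to be less than half of the lower bound for $t_*-t_0$ in Lemma~\ref{lem:descent}.

If $\delta$ is small, every $x\in\cN^{x_0,\delta}$ satisfies the same inequalities at time $T'$, and $T'\in[t_0,t_*]$. Since $r^2$ is convex on $[t_0,t_*]$, for small $\varepsilon$ the time $T'$ belongs to the descent, and hence to $J_1$.

No plateau comes after $J_1$. So $J_1$ contains $[\tau_1,\Sigma-C]$, with $\tau_1$ independent of $x$ and $\varepsilon$. The CC attached to $J_1$ is within $2\delta_0$ of $a$. Proposition~\ref{prop:upper} now gives $e^-(\cN^{x_0,\delta})\geq\kappa(a)-2\eta$.
\end{proof}

\appendix

\section{Bounds for near collisions}\label{app:bounds}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
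We have $|h|\lesssim1$. So, for some $B_1$ with $1\leq B_1\lesssim1$,
\begin{equation}\label{eq:holder}
\int_0^{t_*}\|\dot q\|^2dt=2ht_*+2\cA(t_*)\leq B_1,\qquad \|q(t)-q(t')\|^2\leq B_1|t-t'|
\end{equation}
for $t,t'\in[0,t_*]$. In particular $\|q\|\lesssim1$ on $[0,t_*]$.

Choose $\ell\gtrsim1$ with $\ell\leq1$ and $2\ell<u_{\min}/M$, such that a displacement of norm at most $\ell$ changes every mutual distance by at most $1/(2M)$. Put $\theta=\ell^2/B_1$. We shall take $r_0\leq\ell$. Since $r(0)\geq u_{\min}/M$ and $r(t_*)\leq\ell$, \eqref{eq:holder} shows that $t_*>\theta$.

On $J=[t_*-\theta,t_*]$ we have $\rho\geq1/(2M)$. Hence $U_{\rm ext}$, $\|f\|$ and $\|\ddot c\|$ are $\lesssim1$ there. By \eqref{eq:holder}, $\|\dot c\|^2\leq B_1/\theta$ at some point of $J$, so $\|\dot c\|\lesssim1$ on all of $J$. By \eqref{eq:H}, $|H|\lesssim1$ on $J$. This defines $B$.

Require that $u_{\min}/(2r_0)\geq4B$. By \eqref{eq:LJ}, at the points of $J$ where $r\leq2r_0$ we have
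\[
\frac{d^2}{dt^2}r^2\geq U_\cP(y)\geq\frac{u_{\min}}{2r_0}.
\]
So an interval of such points has length at most $Cr_0^{3/2}$. Choose $r_0\gtrsim1$ for which this is less than $\theta$. Then there is $t_0\in J$ with $r(t_0)=2r_0$ and $r\leq2r_0$ on $[t_0,t_*]$. This gives \eqref{eq:bounds}. By \eqref{eq:holder}, $t_*-t_0\geq r_0^2/B_1$.

The function $r^2$ is strictly convex on $[t_0,t_*]$, so $\dot r<0$ until $r$ reaches $\varepsilon$. On this whole arc, \eqref{eq:sundman} gives the inequality for $d\Lambda/dr$ in \eqref{eq:Lambda}. This is Sundman's monotonicity argument \cite{Sundman}. Finally,
\[
\int_{r_0}^{2r_0}|\dot r|\,dr\leq\int_0^{t_*}\dot r^2\,dt\leq B_1 .
\]
So $|\dot r|\leq B_1/r_0$ at some point with $r_0\leq r\leq2r_0$. There $\Lambda\lesssim1$, and by monotonicity the same bound holds for $r\leq r_0$.
\end{proof}

\section{Two facts on central configurations}\label{app:cc}

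\begin{lemma}\label{lem:cc}
The set $\cC$ is compact, and $U_\cP$ takes finitely many values on it. If $p<n-1$, then $\kappa_*>\kappa_0$.
\end{lemma}

\begin{proof}
Let $a\in\cC$. For each nontrivial cluster $G$, its part $a_G$ and its potential $U_G$ satisfy $\nabla U_G(a_G)=-U_\cP(a)\,a_G$. So $\hat a_G=a_G/\|a_G\|$ is a normalized central configuration of that cluster, and
\[
\|a_G\|^3=U_G(\hat a_G)/U_\cP(a).
\]
By Shub's lemma \cite{Shub}, the normalized central configurations of given positive masses stay away from collisions. Hence the ratios of the numbers $\|a_G\|$ are bounded, and $\cC$ is compact. By the \L ojasiewicz inequality, $U_\cP$ is locally constant on $\cC$.

It remains to find a positive eigenvalue $\mu_j$ at each $a\in\cC$. Suppose first that there is only one nontrivial cluster and that it is collinear. It has at least three bodies, so there is a nonzero $\xi\in T_aS$ which moves them along their line. On $\xi$ the Hessian of $U_\cP|_S$ equals
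\[
\sum\frac{2m_im_j|\xi_i-\xi_j|^2}{|a_i-a_j|^3}+U_\cP(a)\|\xi\|^2>0,
\]
where the sum is over the pairs in the cluster.

In all other cases we split $a=a'+a''$ into two nonzero orthogonal parts. If there are several nontrivial clusters, $a'$ is one of them. If there is a single non-collinear cluster, $a'$ is its projection on the direction of one of its sides. Consider the curve
\[
y(\lambda)=\sqrt{1+\lambda/\|a'\|^2}\;a'+\sqrt{1-\lambda/\|a''\|^2}\;a''
\]
in $S$. The squared distances within the clusters are affine functions of $\lambda$, and not all of them are constant. Since $\sigma\mapsto\sigma^{-1/2}$ has positive second derivative, so has $U_\cP(y(\lambda))$ at $\lambda=0$. At the critical point $a$ this second derivative is a value of the Hessian.
\end{proof}

For three equal masses, the positive eigenvalues $\mu_j$ are $\frac32$ (twice) at the equilateral triangle and $\frac{29}{5}$ at the collinear CCs. So $\kappa-\kappa_0$ equals $\frac12(\sqrt{13}-1)\approx1.30$ and $\frac14(\sqrt{237/5}-1)\approx1.47$, respectively. This gives the example in the introduction.

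\end{document}
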